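\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sylow subgroups and word values]{Generation of Sylow subgroups by values of outer commutator words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an outer commutator word and $P$ a Sylow $p$-subgroup of a finite group $G$. We settle the question whether $P\cap w(G)$ is generated by the $w$-values lying in $P$. The answer is positive for all $G$ and $w$ precisely when $p$ is not a Fermat prime greater than $5$. As an application, we show that if every nilpotent subgroup generated by $w$-values has rank at most $r$, then $w(G)$ has rank at most $3r$.
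\end{abstract}

\maketitle

\section{Introduction}

An outer (or multilinear) commutator word is obtained by nesting commutators in distinct variables. Examples are the derived words: $\delta_0=x_1$, and $\delta_{k+1}$ is the commutator of two copies of $\delta_k$ in disjoint sets of variables. We write $w(G)$ for the subgroup generated by the values of a word $w$ in a group $G$.

Let $P$ be a Sylow $p$-subgroup of a finite group $G$. By the focal subgroup theorem, $P\cap G'$ is generated by commutators lying in $P$. Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{afs} asked whether, for every commutator word $w$, the subgroup $P\cap w(G)$ is generated by $w$-values lying in $P$. For outer commutator words they proved that it is generated by \emph{powers} of $w$-values. Da Silva Alves and Shumyatsky \cite{as} gave a positive answer when $G$ is soluble and $w=\delta_k$. The difficulty in general is that a $w$-value of $p$-power order in a quotient need not lift to a $w$-value of $p$-power order. We prove the following.

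\begin{theorem}\label{main}
Let $w$ be an outer commutator word and $P$ a Sylow $p$-subgroup of a finite group $G$. If $p$ is a Fermat prime greater than $5$, assume that $\SL_2(p-1)$ is not a section of $G$. Then $P\cap w(G)$ is generated by $w$-values lying in $P$.
\end{theorem}

The proof uses the classification of finite simple groups. Each of the primes singled out in the theorem is a real exception, so the question of \cite{afs} has a negative answer.

\begin{theorem}\label{main2}
For every Fermat prime $p>5$ there is a finite perfect group of order divisible by $p$ in which no value of $[[x_1,x_2],[x_3,x_4]]$ is a nontrivial $p$-element.
\end{theorem}

A finite group has rank at most $r$ if all its subgroups are $r$-generated. Detomi, Morigi and Shumyatsky \cite{dms} raised the problem of bounding the rank of $w(G)$ when the nilpotent subgroups generated by $w$-values have rank at most $r$. For outer commutator words they obtained the bound $r+1$ when $G$ is soluble or simple. For arbitrary $G$ they needed the hypothesis on metanilpotent subgroups, and their bound depends on $w$. We remove both restrictions.

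\begin{theorem}\label{main3}
Let $w$ be an outer commutator word and $G$ a finite group in which every nilpotent subgroup generated by $w$-values has rank at most $r$. Then $w(G)$ has rank at most $3r$. If $\SL_2(16)$ is not a section of $G$, the rank is at most $r+1$.
\end{theorem}

Our method has parallels with the work of Acciarri, Guralnick and Shumyatsky \cite{ags} on the set of commutators $g^{-1}g^\alpha$, where $\alpha$ is a coprime automorphism. They view this set as complementary to $C_G(\alpha)$, pass to Frattini extensions by means of minimal supplements, and find commutators of prescribed order in simple groups by computing class products $CC^{-1}$. We apply a similar complementarity to a $p$-subgroup acting on the kernel of a Frattini extension. When a word value is lifted, one part of the error can be removed by changing the variables, and the other part centralizes the $p$-subgroup and does no harm. Class products supply the values to be lifted. Theorem \ref{main2} uses the observation in \cite[Section 3]{ags} that two matrices whose commutator is a transvection generate a reducible group.

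Other ideas are borrowed as well. Lifting through successive chief factors is familiar from Nikolov and Segal \cite{ns}, and obstructions to lifting in Frattini covers were studied by Guralnick and Tiep \cite{gt}. Lemma \ref{count} refines a mean square argument of Garion and Shalev \cite{gs}, and the use of system normalizers in Lemma \ref{sol} follows \cite{as}.

\section{Preliminary results}

Groups are finite except in Section 3, and simple groups are nonabelian. Fix a prime $p$ and an outer commutator word $w$. For large $k$ every $\delta_k$-value is a $w$-value. The identity
\begin{equation}\label{engel}
[s,h,h]=[(h^{-1})^s,h]^h
\end{equation}
shows that $[s,h,h]$ is a $\delta_{k+1}$-value whenever $h$ is a $\delta_k$-value.

Call a $p$-element $x\in G$ \emph{persistent} if, for every epimorphism $E\to G$, it is the image of a $w$-value of $E$ of $p$-power order. The persistent elements form a characteristic set of $w$-values. For a $p$-subgroup $Q$ of $G$, let $Q^*$ be the subgroup generated by the elements of $Q$ that are persistent in $G$.

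\begin{lemma}\label{pers}
\begin{itemize}
\item[(i)] In the definition it is enough to consider epimorphisms whose kernel is a $p'$-subgroup of $\Phi(E)$.
\item[(ii)] Some epimorphism $E\to G$ with kernel in $\Phi(E)$ maps all $w$-values of $p$-power order to persistent elements.
\item[(iii)] An element persistent in a subgroup is persistent in $G$.
\item[(iv)] The persistent elements of $G/N$ are the images of those of $G$. Hence $(PN/N)^*=P^*N/N$ for a Sylow $p$-subgroup $P$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), replace $E$ by a minimal supplement to the kernel, and factor out the Sylow $p$-subgroup of the new kernel. For (ii), choose a witnessing epimorphism for each nonpersistent $p$-element, form the fibre product over $G$, and take a minimal supplement. Part (iii) is clear. Given $E\to G/N$, the fibre product $E\times_{G/N}G$ shows that persistent elements have persistent images. The converse follows by applying the definition to $E\to G\to G/N$, with $E$ as in (ii). The last assertion follows from Sylow's theorem in $PN$.
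\end{proof}

For normal subgroups $N_i$, the values $w(g_1,\dots,g_n)$ with $g_i\in N_i$ generate the corresponding commutator $w(N_1,\dots,N_n)$ of subgroups. If $M\le N_j$ is also normal, multiplying $g_j$ by an element of $M$ does not change the value modulo $w(N_1,\dots,M,\dots,N_n)$. Both facts follow from the usual commutator identities by induction on $n$.

\begin{lemma}\label{norm}
If $Q$ is a $p$-subgroup of $G$ and $L=N_G(Q)$, then $[Q,w(L)]\le Q^*$.
\end{lemma}
\begin{proof}
Given $E\to G$, let $R$ be a Sylow $p$-subgroup of the preimage of $Q$. Then $N_E(R)$ maps onto $L$. So a $w$-value with entries in $L$, at least one of them in $Q$, lifts to a $w$-value in $R$. The subgroup $Q_w$ generated by these values therefore lies in $Q^*$. If $w=[u,v]$, then $Q_w=[Q_u,v(L)][u(L),Q_v]$. Induction and the three subgroup lemma give $[Q,w(L)]\le Q_w$.
\end{proof}

\begin{lemma}\label{sol}
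If $w(G)$ is a nontrivial $p$-group, then it contains a nontrivial persistent element.
\end{lemma}
\begin{proof}
The group $G$ is soluble, and so is the group $E$ of Lemma \ref{pers}(ii). Put $K_1=E$ and let $K_{i+1}$ be the nilpotent residual of $K_i$. Fix a Sylow basis of $E$, and let $T_i$ be the normalizer in $K_i$ of the induced basis of $K_i$. Then $T_i$ is nilpotent, $K_i=T_iK_{i+1}$, and $T_j$ normalizes $T_i$ for $j\le i$.

Choose $i_1,\dots,i_n$ with maximal sum such that $w(K_{i_1},\dots,K_{i_n})$ has nontrivial image in $G$. For $g_j\in K_{i_j}$, the image of $g=w(g_1,\dots,g_n)$ depends only on the cosets $g_jK_{i_j+1}$. Hence it is nontrivial for some $g_j\in T_{i_j}$. Let $i=i_j$ be the largest index. All entries normalize $T_i$, so $g\in T_i$, and replacing $g_j$ by its $p$-part replaces $g$ by its $p$-part. This $p$-part is a $w$-value with the same image as $g$.
\end{proof}

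For the rest of this section $S$ is a simple group, and $M$ ranges over the irreducible $\mathbb F_\ell S$-modules for all primes $\ell\ne p$. Let $t=\delta_k(\mathbf g)$ for a tuple $\mathbf g=(g_i)$ in $S$. The map
$$(m_i)\mapsto t^{-1}\delta_k(g_1m_1,g_2m_2,\dots),$$
computed in $M\rtimes S$, is a homomorphism $M^{2^k}\to M$ which depends only on the action of the $g_i$ on $M$. Denote its image by $D(\mathbf g,M)$. For $K\le S$, say that $t$ is \emph{$(K,k)$-flexible} if $\mathbf g$ can be chosen so that $[M,K]\le D(\mathbf g,M)$ for all $M$. This always holds for $k=0$. If it holds for all $k$, we call $t$ \emph{$K$-flexible}, or just \emph{flexible} when $K=S$.

\begin{lemma}\label{rule}
Let $s$ be $(K,k)$-flexible and $y\in S$. Suppose that either $K=S$, or $y$ is a $p$-element and $y,s\in K$. Then $[y,s]$ is $(\langle y,y^s\rangle,k+1)$-flexible.
\end{lemma}
\begin{proof}
Every element of $S$ is a commutator \cite{lost}, so $y$ is a $\delta_k$-value. Let $\mathbf g$ consist of a tuple for $y$ followed by the given tuple for $s$. In both cases $M=[M,K]+C_M(y^s)$. So for any $m,n\in M$ there is $m'\in[M,K]$ with
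$$[y,sm']^m=(y^m)^{-1}(y^s)^n=[y,s]\,[y^{-1},m]^{y^s}[y^s,n].$$
The left side is the value of $\delta_k$ on a lift of $\mathbf g$. Thus $D(\mathbf g,M)$ contains $[M,y]^{y^s}+[M,y^s]=[M,\langle y,y^s\rangle]$.
\end{proof}

Since $[y,s]$ depends only on $y$ and $C_S(y)s$, induction on $k$ gives a criterion which is independent of $p$.

\begin{corollary}\label{closed}
Let $Z\subseteq S$. Suppose that each element of $Z$ has the form $[y,s]$, where $\langle y,y^s\rangle=S$ and $C_S(y)s$ meets $Z$. Then all elements of $Z$ are flexible.
\end{corollary}

The next lemma is the lifting argument described in the introduction. By coprime action, its hypothesis (\ref{cond}) holds whenever $Q\le K$.

\begin{lemma}\label{lift}
Let $t$ be $K$-flexible and let $Q$ be a $p$-subgroup of $S$ such that
\begin{equation}\label{cond}
M=[M,K]+C_M(Q)\quad\text{for all }M.
\end{equation}
\begin{itemize}
\item[(i)] Let $E\to S$ be an epimorphism whose kernel $N$ is a nilpotent $p'$-group, $R$ a $p$-subgroup mapping onto $Q$, and $t_0$ a lift of $t$. Then $t_0C_N(R)$ contains a $\delta_k$-value for every $k$.
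\item[(ii)] If $t$ normalizes $Q$, then the $p'$-part of $t$ centralizes $Q/Q^*$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Fix a tuple $\mathbf g$ as in the definition. We find a suitable lift of $\mathbf g$ by induction on $|N|$. A minimal normal subgroup $M$ of $E$ inside $N$ is an irreducible $S$-module, and $C_N(R)$ covers $C_{N/M}(R)$. By induction, some lift of $\mathbf g$ has value $t_0cm$ with $c\in C_N(R)$ and $m\in M$. Write $m=m_1m_2$ with $m_1\in C_M(R)$ and $m_2\in[M,K]$. Multiplying the entries by elements of $M$ removes $m_2$.

(ii) Take $E$ as in Lemma \ref{pers}(i), and choose $t_0\in N_E(R)$. By (i) we may assume that $t_0$ is a $\delta_k$-value. Then (\ref{engel}) shows that $[y,t,t]$ is persistent for every $y\in Q$. So $t$ acts unipotently on the Frattini quotient of $Q/Q^*$, and the claim follows.
\end{proof}

\section{Theorem \ref{main2}}

Let $q=2^f\ge4$, $F=\mathbb F_q$ and $S=\SL_2(q)$. We need the following facts (see \cite{alp}). The simple $FS$-modules are the tensor products of distinct Galois twists $V_1,\dots,V_f$ of the natural module. In particular they are self-dual, and an element of order $q+1$ fixes no nonzero vector in a nontrivial one. The space $H^1(S,X)$ has dimension $1$ for $X=V_i$ and is zero for the other simple modules. The projective covers of $V_i$ and of $F$ have dimensions $q^2/2$ and $q^2-q$.

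Let $\Gamma\to S$ be the universal $2$-Frattini cover \cite[Chapter 22]{fj}. This is a perfect profinite group, the kernel $N$ is a pro-$2$ subgroup of $\Phi(\Gamma)$, and the Sylow $2$-subgroups of $\Gamma$ are free pro-$2$ groups. Hence $H^2(\Gamma,W)=0$ for finite $F\Gamma$-modules $W$, and homomorphisms from closed subgroups of $\Gamma$ lift through extensions with pro-$2$ kernel \cite[I.3.4]{serre}. Since $N\le\Phi(\Gamma)$, we have $H^1(\Gamma,X)=H^1(S,X)$ for simple $X$. In this section subgroups are closed and maps are continuous.

Let $B$ be a Borel subgroup of $S$, and let $K$ and $K_0$ be the preimages in $\Gamma$ of $B$ and $O_2(B)$.

\begin{lemma}\label{rank}
The free pro-$2$ group $K_0$ has $(f/2-1)q+2$ free generators.
\end{lemma}
\begin{proof}
The function $\dim H^1(\Gamma,W)-\dim H^0(\Gamma,W)$ is additive on exact sequences. It equals $1$ on $V_i$, $-1$ on $F$, and $0$ on the other simple modules. Evaluating it on $FS$ gives $d(N)-1=fq^2/2-(q^2-q)$, where $d$ denotes the minimal number of generators. By Schreier's formula, $d(N)-1=q(d(K_0)-1)$.
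\end{proof}

\begin{lemma}\label{cocycle}
Let $Q\le\Gamma$ be cyclic of order $q+1$, and let $t\in\Gamma$ invert $Q$. Let $W=[W,\Gamma]$ be a finite $F\Gamma$-module and $v\in C_W(Q)$. Then there is a cocycle $\phi:\Gamma\to W$ with $\phi(Q)=0$ and $\phi(t)=v$.
\end{lemma}
\begin{proof}
If a cocycle vanishes on $Q$, its value at $t$ is fixed by $Q$. Moreover, such cocycles lift from quotient modules, because $H^2(\Gamma,-)$ and $H^1(Q,-)$ vanish. By induction on $\dim W$ we may therefore assume that no proper nonzero submodule $W_1$ satisfies $W_1=[W_1,\Gamma]$. As $\Gamma$ is perfect, it acts trivially on every proper submodule. Thus $W/Z$ is simple and nontrivial, where $Z=C_W(\Gamma)$, and so $C_W(Q)=Z$.

Suppose that $Z\ne0$. The facts about $H^1$ show that $\dim Z=1$ and that $W$ is the unique nonsplit extension with submodule $F$ and quotient some $V_i$. Up to a Galois twist, $W$ is then the module of $2\times2$ matrices of trace zero, and $Z$ consists of the scalars. Let $m$ be the matrix of a generator of $Q$, and put $\phi(g)=m^g-m\in W$. This cocycle vanishes on $Q$, and $\phi(t)=m^{-1}+m$ is a nonzero scalar.
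\end{proof}

The following consequence will be used in Section 4.

\begin{lemma}\label{small}
Let $q\in\{4,8\}$, and let $t\in K_0$ invert a cyclic subgroup $Q$ of order $q+1$. Then the $K$-module $K_0/\Phi(K_0)$ is generated by $t$ and has no trivial composition factor.
\end{lemma}
\begin{proof}
Let $\chi$ be a nontrivial one-dimensional $FB$-module and $W$ the module induced to $S$. Then $W=[W,S]$. Since $Q$ is regular on the cosets of $B$, the projection $W\to\chi$ maps $C_W(Q)$ onto $\chi$. So Lemma \ref{cocycle} gives a $K$-homomorphism $K_0\to\chi$ which is nonzero at $t$. There are $q-2$ such modules $\chi$, and $d(K_0)=q-2$ by Lemma \ref{rank}.
\end{proof}

\begin{lemma}\label{rigid}
Suppose that $p=q+1$ is prime and that $x=[a,b]\in\Gamma$ has order $p$. Then $a$ and $b$ normalize $\langle x\rangle$.
\end{lemma}
\begin{proof}
Assume otherwise and put $H=\langle a,b\rangle$. We first make $H$ act on $V=F^2$ by affine maps, with no common fixed point, so that the linear parts lie in $\SL_2(q)$ and that of $x$ has order $p$. The image of $H$ in $S$ is either $S$ or a dihedral group $D$ of order $2p$. In the first case use a nonzero class in $H^1(S,V)$. In the second case $x$ does not centralize $H\cap N$. So $H$ has a quotient which is an extension of an irreducible $\mathbb F_2D$-module by $D$, where $x$ acts nontrivially on the module. The extension splits by the Frattini argument. The module is $\mathbb F_{q^2}$, with $D$ acting by $p$th roots of unity and the $q$th power map. This gives the required action.

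Let $\mathcal O$ be the ring of integers of the unramified extension $\mathcal K$ of $\mathbb Q_2$ with residue field $F$. Let $\mathcal H=\mathcal O^2\times\mathcal O$ be the group with multiplication
$$(u,\mu)(v,\nu)=(u+v,\ \mu+\nu+\det(u,v)).$$
The homomorphism $H\to V\rtimes\SL_2(q)$ lifts to $\mathcal H\rtimes\SL_2(\mathcal O)$, which acts affinely on the set $\mathcal H$. By the Schur--Zassenhaus theorem $x$ has a fixed point, so $ab$ and $ba$ agree at some point. After conjugation this point is the identity. Let $a$ and $b$ act as $h\mapsto h^{A_1}(u_1,\mu_1)$ and $h\mapsto h^{A_2}(u_2,\mu_2)$. Comparing the images of the identity, we get
\begin{equation}\label{area}
z:=u_1A_2+u_2=u_2A_1+u_1,\qquad \det(z,u_1-u_2)=0.
\end{equation}

The group commutator $[A_1,A_2]$ has eigenvalues $\eta^{\pm2}$, where $\eta$ has order $p$. Here $\eta+\eta^{-1}\in\mathcal K$, but $\eta\notin\mathcal K$ as $p\nmid q-1$. The matrix $C=A_1A_2-A_2A_1$ has trace $0$ and determinant $2-\tr[A_1,A_2]=-(\eta-\eta^{-1})^2$. So $C$ has no eigenvector in $\mathcal K^2$. It follows that no matrix
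$$Y=\lambda_0+\lambda_1A_1+\lambda_2A_2,\qquad \lambda_i\in\mathcal K,\quad(\lambda_1,\lambda_2)\ne(0,0),$$
is nilpotent. Indeed, $C$ is a multiple of $YA_i-A_iY$ for some $i$, so $Y\ne0$, and $C$ would preserve the line $\ker Y=\operatorname{im}Y$.

In particular $1-A_i$ is invertible. The matrix $Y_i=(1-A_i)^{-1}-\frac12$ has trace $0$ and is a polynomial of degree one in $A_i$. By (\ref{area}) we may put $v=u_1(1-A_2)=u_2(1-A_1)$. Then $z=vY_1+vY_2$ and $u_1-u_2=vY_2-vY_1$, whence $\det(vY_1,vY_2)=0$. If $v\ne0$, some nontrivial linear combination of $Y_1$ and $Y_2$ is singular with trace $0$, and so is nilpotent. This is impossible. Hence $u_1=u_2=0$ and $H$ fixes a point of $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $q=p-1$, so that $f\ge4$. Suppose that $x=[a,b]\in\Gamma$ has order $p$, where $a$ and $b$ are commutators. By Lemma \ref{rigid} one of them, say $t=[c,d]$, inverts $Q=\langle x\rangle$. The image of $t$ in $S$ is a transvection. So the images of $c$ and $d$ preserve its fixed line (see \cite[Section 3]{ags}), and we may assume that $c,d\in K$.

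We claim that $K=\langle c,d\rangle$. If not, then $c$ and $d$ lie in a proper open subgroup $L$ of $K$. In the permutation $F\Gamma$-module on the cosets of $L$, let $W$ consist of the vectors with coordinate sum zero. Then $W=[W,\Gamma]$, since $\Gamma$ is perfect. The group $Q$ acts semiregularly on the cosets, with $|K:L|\ge2$ orbits. So some $v\in C_W(Q)$ has coordinate $1$ at the coset $L$. By Lemma \ref{cocycle}, $v=\phi(t)$ for a cocycle $\phi$. However, the coordinate of $\phi$ at this coset restricts to a homomorphism $L\to F$, which must vanish on $[c,d]$. The claim follows.

Now $K_0$ has index $q-1$ in a $2$-generated group, so $d(K_0)\le q$. But $d(K_0)\ge q+2$ by Lemma \ref{rank}. Thus $\Gamma$ has no $\delta_2$-value of order $p$. By compactness, the same is true of $\Gamma/N_0$ for some open normal subgroup $N_0\le N$. This finite group is perfect and has Sylow $p$-subgroups of order $p$.
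\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main3}}

Call a simple group with Sylow $p$-subgroup $P$ \emph{good} if $P^*=P$, and \emph{bad} otherwise. By Lemma \ref{lift}(ii), the group is good if some flexible $p'$-element $t$ normalizes $P$ with $[P,t]=P$. If $L$ is quasisimple and $L/Z(L)$ is good, then $P^*=P$ holds in $L$ too, by Lemma \ref{pers}(iv) and the inclusion $P\cap Z(L)\le P'$. We write $L_n^+(q)=L_n(q)$ and $L_n^-(q)=U_n(q)$.

\subsection{The case of $L_2(q)$}

\begin{lemma}\label{traces}
The following elements of $S=L_2(q)$ are flexible: all nontrivial elements if $q\ge11$ is odd, the elements of order $3$ if $q=7$, and the elements of order $q-1$ if $q\ge4$ is even.
\end{lemma}
\begin{proof}
We compute in $\SL_2(q)$ and use Corollary \ref{closed}. Noncentral elements with the same trace are conjugate under $\mathrm{GL}_2(q)$.

Let $q\ne7$, and let $T=\langle y\rangle$ have order $q+1$. The only maximal subgroup containing $T$ is its normalizer. Any matrix can be written as $s=s_1+s_2$ with $s_1\in\mathbb F_q[y]$ and $ys_2=s_2y^{-1}$. Then $\det s=\det s_1+\det s_2$, and for $\det s=1$ we have
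$$\tr[y,s]=2\det s_1+\tr(y^2)\det s_2 .$$
So each trace other than $2$ and $\tr(y^2)$ occurs with $s_1,s_2\ne0$, in which case $y$ and $y^s$ generate. If $q$ is odd, then $\tr(y^2)\ne0,-2$, so each nontrivial element of $S$ has a preimage with such a trace. Take $Z=S\setminus\{1\}$. If $q$ is even, let $Z$ consist of the elements with such a trace. When $s_1\ne0$, each trace occurs at most twice in $Ts$. As $|T|\ge5$, the coset $Ts$ meets $Z$.

For $q=7$ take $y=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $s$ with lower left entry $2$. Then $\tr[y,s]=-1$, the elements $y$ and $y^s$ generate, and every trace occurs in $\langle y\rangle s$. Let $Z$ be the class of elements of order $3$.
\end{proof}

\begin{proposition}\label{psl}
Suppose that $S=L_2(q)$ has an abelian Sylow $p$-subgroup $P$. Then $S$ is good unless $p$ is a Fermat prime greater than $5$ and $q=p-1$.
\end{proposition}
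\begin{proof}
The groups $L_2(5)$ and $L_2(9)\cong A_6$ reduce to $L_2(4)\cong A_5$ by Lemma \ref{pers}(iii). If $p\mid q$, or if $q\ge11$ is odd, Lemma \ref{traces} gives a flexible $p'$-element $t\in N_S(P)$ with $[P,t]=P$. What remains is $(q,p)=(7,3)$, and $q$ even with $p$ odd. Let $E\to S$ be as in Lemma \ref{pers}(i), with kernel $N$.

Let $(q,p)=(7,3)$. A subgroup $H$ of $E$ minimal with respect to mapping onto a given subgroup of order $21$ is a Frobenius group with cyclic kernel $\langle u\rangle$ of $7$-power order and complement $\langle y\rangle$ of order $3$. Let $t\in E$ invert $y$. As in Lemma \ref{traces}, some $b\in t\langle u\rangle$ has image of order $3$ in $S$. By Lemma \ref{lift}(i), there is a $\delta_k$-value $b'\in bC_N(y^b)$. Then $[y,b']=[y,b]$ lies in $H\setminus\langle u\rangle$, and so has order $3$. All elements of order $3$ in $E$ are conjugate. By induction on $k$, they are $\delta_k$-values for every $k$.

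Now let $q$ be even and $p$ odd. Let $t$ be an involution inverting $P$, and $B$ the Borel subgroup containing $t$. We can write $t=[h,s]$, where $h,s\in B$ have order $q-1$. Then $\langle h,h^s\rangle=B$, so $t$ is $B$-flexible by Lemmas \ref{rule} and \ref{traces}.

Suppose that $P$ is intransitive on the projective line. It is enough to verify (\ref{cond}) for $B$ and $P$. Assume that a nonzero linear form $\lambda$ on $M$ vanishes on $[M,B]+C_M(P)$. Then $M$ is nontrivial, and it embeds in the permutation module on the projective line so that $\lambda$ is a coordinate. Its image is the whole submodule of vectors with sum zero. For $\ell=2$ this holds because that submodule is the Steinberg module. For odd $\ell$, the restriction of $M$ to $O_2(B)$ involves the trivial character and all $q-1$ nontrivial ones, so $\dim M\ge q$. But $P$ has at least two orbits, of lengths prime to $\ell$, and so $\lambda$ does not vanish on $C_M(P)$. This is a contradiction.

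If $P$ is transitive, then $q+1$ is a power of $p$, so $q=8$ or $p=q+1$. Thus we may assume that $q\in\{4,8\}$. Let $R$ be a Sylow $p$-subgroup of $E$, let $t_0$ be a $2$-element inverting $R$, and let $U$ be a Sylow $2$-subgroup containing $t_0$. Apply Lemma \ref{lift}(i) to $E/O_2(N)$, with the prime $2$ in place of $p$. We obtain a $\delta_k$-value $h\in N_E(U)$ whose image in $S$ has order $q-1$.

The group $E/O_{2'}(N)$ is a quotient of $\Gamma$, and $t_0$ lifts to an element inverting a Sylow $p$-subgroup of $\Gamma$. By Lemma \ref{small}, $U=[U,h]$ and the $\langle h\rangle$-conjugates of $t_0$ generate $U$. Put $U_n=\gamma_n(U)/\gamma_{n+1}(U)$. Since $h$ acts on $U_n$ with odd order,
$$U_1=[U_1,h,h],\qquad U_n=[U_n,h,h]+[t_0,U_{n-1}]\quad(n\ge2).$$
We can therefore solve $t_0^g=[s,h,h]$ in $U$ by successive approximation: an error in $U_n$ is removed by multiplying $s$ by an element of $\gamma_n(U)$ and, if $n\ge2$, multiplying $g$ by an element of $\gamma_{n-1}(U)$. By (\ref{engel}), $t_0$ is a $\delta_{k+1}$-value, and $y^4=[y,t_0,t_0]$ is a $\delta_{k+2}$-value for every $y\in R$.
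\end{proof}

\subsection{Flexible elements in other simple groups}

Let $S$ be simple, $y\in S$ and $T=\langle y\rangle$. Let $\nu$ be the proportion of $s\in S$ with $\langle y,y^s\rangle\ne S$. If $y$ lies in a unique maximal subgroup $H$, then $\nu=|H|/|S|$. With $\chi$ running over the irreducible characters, put
$$\sigma^2=\sum_{\chi\ne1}\frac{|\chi(y)|^4}{\chi(1)^2},\qquad \rho=\max_{\chi\ne1}\frac{\langle\chi_T,1_T\rangle}{\chi(1)}.$$

\begin{lemma}\label{count}
If $\sigma\sqrt c+\nu c+1/c+\rho<1$, then every $t\in S$ with $|C_S(t)|\le c$ is flexible.
\end{lemma}
\begin{proof}
Let $B_k$ be the normal set of elements which are not $(S,k)$-flexible, and $\beta_k=|B_k|/|S|$. It suffices to prove that $\beta_k<1/c$ for all $k$. We have $\beta_0=0$. Write the indicator function of $B_k$ as $\sum a_\chi\chi$, so that $a_1=\beta_k=\sum|a_\chi|^2$. For uniformly random $s\in S$ and $u\in T$, the orthogonality relations and the Cauchy--Schwarz inequality give
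\begin{gather*}
\Pr(s,us\in B_k)=\sum|a_\chi|^2\langle\chi_T,1_T\rangle/\chi(1)\le\beta_k^2+\rho\beta_k,\\
\Pr([y,s]\in B_k)=\sum a_\chi|\chi(y)|^2/\chi(1)\ge\beta_k-\sigma\sqrt{\beta_k}.
\end{gather*}
If $[y,s]\in B_{k+1}$, then by Lemma \ref{rule} either $\langle y,y^s\rangle\ne S$ or $Ts\subseteq B_k$. Hence
$$\beta_{k+1}-\sigma\sqrt{\beta_{k+1}}\le\nu+\beta_k^2+\rho\beta_k.$$
The hypothesis therefore rules out $\beta_k<1/c\le\beta_{k+1}$.
\end{proof}

Two cases call for a direct computation of $CC^{-1}$. Recall that the number of $u\in y^S$ with $ug\in y^S$ is $|S|\psi(g)/|C_S(y)|^2$, where
$$\psi(g)=\sum_\chi|\chi(y)|^2\chi(g)/\chi(1).$$

\begin{lemma}\label{suz}
All nontrivial elements of $Sz(q)$ are flexible, and so are the regular unipotent elements of $L_3(3)$.
\end{lemma}
\begin{proof}
Let $S=Sz(q)$, put $\theta=\sqrt{2q}$, and let $y$ have order $m=q-\theta+1$. We use \cite{suz}. The nontrivial characters not vanishing at $y$ are one of degree $q^2$, two of degree $\theta(q-1)/2$, and a family of degree $(q-1)(q+\theta+1)$. On $S\setminus\{1\}$ their absolute values are at most $1$, $\theta/2$ and $\theta+1$, respectively. The first three have absolute value $1$ at $y$. So for $g\ne1$,
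$$\psi(g)\ge1-\frac1{q^2}-\frac2{q-1}-\frac{(m-4)(\theta+1)}{(q-1)(q+\theta+1)}>\frac12 .$$
Thus more than four elements $u\in y^S$ satisfy $ug\in y^S$. The only maximal subgroup containing $T$ is $N_S(T)=T{:}4$. Hence $\langle u,ug\rangle=S$ unless $g\in\langle u\rangle$, which happens for at most four $u$. Apply Corollary \ref{closed} with $Z=S\setminus\{1\}$.

In $L_3(3)$ let $y$ have order $13$, and let $Z$ consist of the nontrivial elements which are neither transvections nor of order $13$. The character table \cite{atlas} gives $\psi\ge26/27$ on $Z$, and two noncommuting conjugates of $y$ generate $S$. Since $T$ is regular on the projective plane, the elements of a coset $Ts\ne T$ have $13$ fixed points in total. A nontrivial element outside $Z$ has $0$ or $4$ fixed points. So $Ts$ meets $Z$, and Corollary \ref{closed} applies.
\end{proof}

\begin{lemma}\label{tori}
Let $S$ be simple and $T_0$ a cyclic subgroup as follows.
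\begin{itemize}
\item[(a)] $S=A_p$ and $|T_0|=p\ge13$, where no proper simple section of $S$ has order divisible by $p$.
\item[(b)] $S=L_n^\eps(q)$ with $n$ an odd prime, other than $L_3(2)$, $L_3(4)$, $U_3(3)$, $U_3(5)$ and $U_5(2)$, and $T_0$ is a Singer torus.
\item[(c)] $S$ is ${}^2G_2(q)$, ${}^3D_4(q)$, ${}^2F_4(q)$ or $E_8(q)$, and $T_0$ is a maximal torus of order dividing $\Phi_6(q)$, $\Phi_{12}(q)$, $\Phi_{12}(q)$ or $\Phi_{15}(q)\Phi_{30}(q)$, respectively.
\item[(d)] $(S,|T_0|)$ is $(M_{23},23)$, $(J_1,7\text{ or }19)$, $(J_4,29\text{ or }43)$, $(Ly,37\text{ or }67)$, $(Fi_{24}',29)$, $(\mathbb B,47)$ or $(\mathbb M,59)$.
\end{itemize}
Then $N_S(T_0)\setminus T_0$ contains a flexible element.
\end{lemma}
\begin{proof}
In every case $N_S(T_0)$ is a Frobenius group with kernel $T_0$ and cyclic complement. Let $t$ generate a complement, except in $E_8(q)$. There the complement has order $30$, and we take $t$ in it of order $15$ if $q$ is even, and of order $6$ or $10$, prime to $q$, if $q$ is odd. By Lemma \ref{suz} we may assume that $S\ne L_3(3)$.

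We apply Lemma \ref{count} with $T$ one of the listed subgroups of $S$, not necessarily $T_0$. Put $m=|T|$ and $e=|N_S(T):T|$. The group $T$ is the centralizer of each of its nontrivial elements. By the theory of exceptional characters and cyclic blocks \cite{feit}, the characters not vanishing at $y$ are of two kinds. There are $e$ characters, including $1_S$, each constant and equal to $\pm1$ on $T\setminus\{1\}$. There are also $(m-1)/e$ exceptional characters, which agree on $T\setminus\{1\}$, up to sign, with the $N_S(T)$-orbit sums of nontrivial linear characters of $T$. In groups of Lie type the former are unipotent and the latter are the Deligne--Lusztig characters of $T$. Let $d_0$ and $d_1$ be lower bounds for the nontrivial degrees of the two kinds. Then
$$\rho\le\frac2m,\qquad \sigma^2\le\frac{e-1}{d_0^2}+\frac{\Theta}{d_1^2},$$
where $\Theta\le m\min(m,e^2)$ is the sum of $|\chi(y)|^4$ over the exceptional characters. If $e=3$, the equation $y_1y_2=y_3y_4$ has $15$ solutions in $y^S\cap T$, and so $\Theta=(15m-81)/3=5m-27$.

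In case (a), $e=(p-1)/2$ and $|C_S(t)|=e^2$. The relevant characters come from hook partitions, whence
$$\sigma^2\le(p-1)^{-2}+e\binom{p-1}2^{-2}+4p^2\binom{p-1}e^{-2}<\frac1{3e^2}.$$
A proper subgroup containing $T$ is soluble and so normalizes $T$. Thus $\nu=pe/|S|$, and Lemma \ref{count} applies with $c=e^2$.

In the other cases we use the table below. The degrees are taken from \cite{carter,ls,atlas}, and a dash means that $d_1=d_0$.
{\small
$$
\begin{array}{c|c|c|c|c|c}
S&m&e&d_0&d_1&c\\ \hline
L_3^\eps(q)&\frac{q^2+\eps q+1}{(3,q-\eps)}&3&q^2+\eps q&(q-\eps)(q^2-1)&(q+1)^2\\[3pt]
L_n^\eps(q),\ n\ge5&\frac{q^n-\eps}{(q-\eps)(n,q-\eps)}&n&\frac{q^n-q}{q-\eps}&\prod_{i=1}^{n-1}(q^i-\eps^i)&3q^{n-1}\\[3pt]
{}^2G_2(q)&q+\sqrt{3q}+1&6&q^2-q+1&-&2q\\
{}^3D_4(q)&\Phi_{12}(q)&4&\frac12q^3(q^3-1)^2&(q^6-1)^2&q^{12}\\
{}^2F_4(q)&m_0&12&q^5&-&3q^2\\
E_8(q)&\Phi_{30}(q)&30&q^{27}(q^2-1)&-&c_0\\
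M_{23}&23&11&22&770&11\\
J_1&19&6&56&120&6\\
J_4&43&14&1333&-&84\\
Ly&67&22&2480&-&22\\
Fi_{24}'&29&14&8671&-&168\\
\mathbb B&47&23&4371&-&46\\
\mathbb M&71&35&196883&-&87
\end{array}
$$}
Here $m_0=q^2+q+1+\sqrt{2q}(q+1)$, while $c_0=26q^{16}$ for even $q$ and $c_0=10q^{40}$ for odd $q$. In $\mathbb M$ we have taken $T$ of order $71$, which has the same properties as the listed subgroups. In each row $T$ lies in a unique maximal subgroup, namely $L_2(71)$ in $\mathbb M$ and $N_S(T)$ otherwise \cite{ber,weigel,wilson}.

We check that $|C_S(t)|\le c$. For sporadic groups see \cite{atlas}. In case (b), $t$ is induced by a generator of the Galois group of a field extension of degree $n$, so it has minimal polynomial $X^n-1$. If $n\mid q$, its centralizer in $\SL_n^\eps(q)$ has order $q^{n-1}$. Otherwise the order is $(q^j-\eps^j)^{(n-1)/j}$, where $j$ is the order of $\eps q$ modulo $n$. Since $q^j\ge n-1$, the bound follows.

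In ${}^2G_2(q)$ we have $C_S(t^3)\cong2\times L_2(q)$, and in ${}^2F_4(q)$ we have $C_S(t^4)\cong\mathrm{SU}_3(q)$. In both cases the unipotent part of $t$ is regular in this subgroup, which gives the bound. In ${}^3D_4(q)$ every element of order $4$ has centralizer of order at most $q^{12}$ \cite{dm}. In $E_8(q)$ the semisimple element $t$ induces a nontrivial power of a Coxeter element. It permutes the $240$ roots semiregularly and fixes no nonzero vector of the Cartan subalgebra. Its centralizer is thus a connected reductive group of rank $8$ and dimension $240/|t|$, so $|C_S(t)|\le(1+1/q)^8q^{240/|t|}\le c_0$.

Substitution now gives $\sigma\sqrt c+\nu c+1/c+\rho<0.93$ in every row. The closest cases are $U_3(4)$, $L_3(5)$, $L_5(2)$ and $U_7(2)$, where $\sigma^2c$ is less than $0.52$, $0.59$, $0.59$ and $0.66$, respectively.
\end{proof}

\subsection{The case of simple groups}

Most simple groups are handled by the following local argument.

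\begin{lemma}\label{local}
Let $Q$ be a $p$-subgroup of a simple group $S$, and $L=N_S(Q)$. Then $O^{p'}(L)$ induces a $p$-group on $Q/Q^*$.
\end{lemma}
\begin{proof}
Otherwise some $p$-element of $L$ acts nontrivially on an $L$-chief factor $V$ of $Q/Q^*$. The group $\bar L=L/C_L(V)$ is soluble by Lemma \ref{norm}, and $O_p(\bar L)=1$. So a $p$-element acts nontrivially on $O_\ell(\bar L)$ for some prime $\ell\ne p$. Let $R$ be a Sylow $\ell$-subgroup of the preimage of $O_\ell(\bar L)$. By the Frattini argument, some $p$-element $y\in N_L(R)$ acts nontrivially on $\bar R$. For $s\in\bar R$, coprime action shows that $[y,[y,s]]=1$ only if $[y,s]=1$. Hence the map $s\mapsto[y,s]$ has a periodic point $t\in R$ acting nontrivially on $V$.

Write $\langle y,t\rangle=R_0\langle y\rangle$ with $R_0\le R$ normalized by $y$. Choose a composition factor $V_0=Q_2/Q_1$ of $V$ under this group on which $t$ acts nontrivially. Then $C_{V_0}(R_0)=0$. Take $v\in Q_2$ with image outside $[V_0,y]$, and put $y'=yv$, a $p$-element. Iterating $s\mapsto[y',s]$ from $t$, we reach a periodic point $t'\in tQ_2$. Put $K=\langle y',t'\rangle$. Since $\langle y',[y',s]\rangle\le\langle y',s\rangle$, every point $s$ on the cycle of $t'$ satisfies $K=\langle y',s\rangle=\langle y',y'^s\rangle$. By Lemma \ref{rule} and induction on $k$, all these points are $K$-flexible.

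We claim that $K\cap Q_2$ covers $V_0$. If not, the image of $K$ in $\langle y,t\rangle Q_2/Q_1$ is a complement to $V_0$. Each complement is the normalizer of a $V_0$-conjugate of $R_0$. So $y'$ is conjugate to $y$ under $V_0$, against the choice of $v$. Now Lemma \ref{lift}(ii), applied to $K\cap Q_2$, shows that the $p'$-part of $t'$ centralizes $V_0$. But it acts on $V_0$ as $t$ does, a contradiction.
\end{proof}

We use the classification of strongly closed subgroups due to Foote \cite{foote} and Flores and Foote \cite{ff}. Let $P$ be a Sylow $p$-subgroup of a simple group $S$, and let $1<A<P$ be strongly closed in $P$ with respect to $S$. Then one of the following holds.
\begin{enumerate}
\item $P$ is homocyclic abelian and $A$ has smaller exponent than $P$.
\item $S$ is $U_3(p^n)$, or $Sz(2^n)$ with $p=2$, and $A=Z(P)$.
\item $p=3$, $S$ is ${}^2G_2(q)$ or $J_3$, and $A$ is elementary abelian.
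\item $(S,p)$ is $(G_2(q),3)$ with $3\nmid q$, $(J_2,3)$ or $(J_4,11)$; or $p=5$ and $S$ is $HS$, $McL$, $Co_2$ or $Co_3$.
\end{enumerate}

\begin{proposition}\label{simple}
Let $S$ be a bad simple group with Sylow $p$-subgroup $P$. Then $P$ is abelian and $P^*\le\Phi(P)$. Moreover, $p$ is a Fermat prime greater than $5$, and $\SL_2(p-1)$ is a section of $S$.
\end{proposition}
\begin{proof}
We argue by induction on $|S|$. Put $A=P^*P'$, a proper subgroup of $P$ normalized by $N_S(P)$. Let $Q\le P$ be such that $N_P(Q)$ is a Sylow subgroup of $N_S(Q)$. By Lemma \ref{local}, each $p$-element $g\in N_S(Q)$ acts on $Q/Q^*$ as some element of $N_P(Q)$. Hence $u^g\in uA$ for $u\in Q$. By Alperin's theorem \cite[Section 7.2]{gore}, fusion in $P$ is generated by such elements $g$ together with $N_S(P)$. So $A$ is strongly closed.

We exclude cases (2)--(4). In case (2) with $p=2$, let $t$ generate a complement to $P$ in a Borel subgroup, so that $[P,t]=P$. It is flexible by Lemma \ref{suz}, or by the first row of the table, since $|C_S(t)|<q^2$ in $U_3(q)$. In case (2) with $p$ odd, $S$ contains $L_2(p^n)$, or $L_2(7)$ if $p^n=3$, as an irreducible subgroup whose elements of order $p$ are not transvections. Proposition \ref{psl} then gives a persistent element in $P\setminus Z(P)$. In case (3), a subgroup $L_2(8)$ or $L_2(17)$ gives a persistent element of order $9$. In case (4), $P$ lies in a quasisimple subgroup $\SL_3^\pm(q)$, $U_3(3)$, $U_3(11)$ or $U_3(5)$, whose simple quotient is good by induction.

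Thus $A=1$ or case (1) holds. So $P$ is abelian, $P^*\le\Phi(P)$, and no element of order $\exp P$ is persistent. Suppose that the last assertion of the proposition fails. Then every proper simple section of $S$ is good by induction. By Lemma \ref{pers},
\begin{equation}\label{min}
\text{no proper simple section of $S$ has an element of order $\exp P$.}
\end{equation}
By Proposition \ref{psl}, $S$ is not $L_2(q)$. The other simple groups with abelian Sylow $2$-subgroups, $J_1$ and ${}^2G_2(q)$, violate (\ref{min}) for $p=2$. So $p$ is odd. Sylow subgroups of odd order in $Sz(q)$ are cyclic and inverted by involutions, so Lemma \ref{suz} excludes these groups. We will show that $P$ lies in a subgroup $T_0$ from Lemma \ref{tori}. The flexible element found there acts fixed-point-freely on $P$, which is the desired contradiction.

If $S$ is alternating or sporadic, then $\exp P=p$. For alternating groups (\ref{min}) gives case (a), as $L_2(7)<A_7$ and $L_2(11)<A_{11}$. For sporadic groups, the subgroup lists in \cite{atlas,wilson} leave only pairs from case (d).

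Let $S$ be of Lie type over $\mathbb F_q$. The Tits group is excluded by its subgroup $L_2(25)$. Since $P$ is abelian, $p\nmid q$ and $\exp P$ is the $p$-part of $q^d-1$, where $d$ is the order of $q$ modulo $p$ \cite[Section 4.10]{gls}. If $d\le2$, then either $q\ge4$ and the section $L_2(q)$ violates (\ref{min}), or $(q,p)=(2,3)$ and a section $L_2(4)$ or $L_2(7)$ does. So $d\ge3$. By the formula for the exponent, $p$ divides the order of no proper simple section of Lie type over $\mathbb F_q$ or an extension field.

In $L_n(q)$, consider the section $L_j(q^{d/j})$ for a prime $j\mid d$. In $U_n(q)$, let $d'$ be the order of $-q$ modulo $p$, and consider $L_2(q^{d'/2})$ if $d'$ is even and $U_j(q^{d'/j})$, for a prime $j\mid d'$, otherwise. We conclude that $n$ is an odd prime and $P$ lies in a Singer torus. This is case (b), because $L_3(4)$, $U_3(3)$ and $U_3(5)$ contain $L_2(7)$, and $U_5(2)$ contains $L_2(11)$.

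Symplectic groups of dimension $2n$ are excluded by the sections $L_2(q^i)$ with $2\le i\le n$, and $\Omega_{2n+1}(q)$ by $\Omega_{2n}^\pm(q)$. For $\Omega_{2n}^\pm(q)$ use $\Omega_{2n-1}(q)$ together with $L_n(q)$, $U_n(q)$ or $\Omega_n^-(q^2)$. For the exceptional groups we use the following sections (see \cite{lss,wilson}).
$$
\begin{array}{c|c|c}
S&\text{sections}&\text{remaining }d\\ \hline
{}^2G_2(q)&&6\\
G_2(q)&L_3^\pm(q)&\text{none}\\
{}^3D_4(q)&L_2(q^3)&12\\
{}^2F_4(q)&Sz(q),\ U_3(q)&12\\
F_4(q)&\Omega_9(q),\ {}^3D_4(q)&\text{none}\\
E_6^\eps(q)&F_4(q),\ L_6^\eps(q),\ L_3^\eps(q^3)&\text{none}\\
E_7(q)&E_6^\pm(q),\ L_8^\pm(q)&\text{none}\\
E_8(q)&E_7(q),\ U_5(q^2),\ U_3(q^4)&15,\ 30
\end{array}
$$
What remains is case (c), and the proof is complete.
\end{proof}

\begin{corollary}\label{bad}
A bad simple group has Schur multiplier of order prime to $p$, and its Sylow $p$-subgroups have rank at most $4$.
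\end{corollary}
\begin{proof}
We have $p\ge17$. Such a prime divides the order of the multiplier only for $L_n^\eps(q)$ with $p\mid(n,q-\eps)$, and then $P$ is nonabelian. By Lemma \ref{norm}, $w(N_S(P))$ centralizes $P/\Phi(P)$, so $N_S(P)/C_S(P)$ is soluble. Suppose that $P$ has rank $n\ge5$. Then $S$ is not sporadic, nor of Lie type in characteristic $p$ by Proposition \ref{psl}. If $S$ is alternating or classical, then $N_S(P)/C_S(P)$ involves $A_n$. If $S$ is exceptional, it is the Weyl group of type $E_n$ (see \cite[Section 4.10]{gls}). Neither is soluble.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{series}
Let $P$ be a Sylow $p$-subgroup of a group $G$. There are normal subgroups $1=W_0<\dots<W_n=w(G)$ of $G$ such that, for each $i\ge1$, either $P\cap W_i\le P^*W_{i-1}$ or $W_i/W_{i-1}$ is a direct product of bad simple groups.
\end{lemma}
\begin{proof}
Let $W=w(G)\ne1$. By Lemma \ref{pers}(iv) and induction, it suffices to find $W_1$. If $O_{p'}(W)\ne1$, take this subgroup. So let $O_{p'}(W)=1$.

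Suppose that $W$ has a component $L$, and let $W_1$ be its normal closure in $G$. If $L/Z(L)$ is good, then $P\cap W_1\le P^*$. If it is bad, then $Z(L)=1$ by Corollary \ref{bad}, and $W_1$ is a direct product of bad simple groups.

Otherwise $R=O_p(W)$ contains its centralizer in $W$. If $[R,W]\ne1$, take $W_1=[R,W]$ and use Lemma \ref{norm}. If $[R,W]=1$, then $W=R$. Let $W_1$ be the normal closure of the element given by Lemma \ref{sol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{simple}, $G$ has no bad composition factor. So Lemma \ref{series} gives $P\cap w(G)=P^*$, and persistent elements are $w$-values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Put $W=w(G)$. By the theorem of Guralnick \cite{gur} and Lucchini \cite{luc}, the rank of $W$ exceeds the largest rank of its Sylow subgroups by at most one. For each prime $p$, the group $P^*$ is normal in $P$ and has rank at most $r$ by hypothesis. By Lemma \ref{series}, the rank of $P\cap W$ is at most $r+b$, where $b$ is the sum of the ranks of the Sylow $p$-subgroups of the bad composition factors of $W$.

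A bad group involves $\SL_2(16)$, since this is a subgroup of $\SL_2(p-1)$ for each Fermat prime $p>5$. If $W$ has no bad factor for any prime, its rank is at most $r+1$. This proves the second assertion, and also the first in this case (if $r=0$, then $W=1$).

Now suppose that a bad factor occurs. By Theorem \ref{main}, the Sylow $2$-subgroups of $W$ have rank at most $r$, so $r\ge4$. Let $S_1\times\dots\times S_n$ be the socle of $W$ modulo its soluble radical. A Sylow $2$-subgroup of $S_i$ has rank at least $2$, and at least $4$ if $S_i$ is bad. Thus $n\le r/2$, and at most $r/4$ of the $S_i$ are bad. By Corollary \ref{bad} they contribute at most $r$ to $b$. Outer automorphism groups of simple groups are soluble, so the other nonabelian composition factors are those of the permutation group induced on $\{S_1,\dots,S_n\}$. They contribute at most the exponent of $p$ in $n!$, which is less than $n/16$ for $p\ge17$. Hence $W$ has rank at most $2r+r/32+1\le3r$.
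\end{proof}

\begin{thebibliography}{99}
\bibitem{afs} C. Acciarri, G. A. Fern\'andez-Alcober and P. Shumyatsky, A focal subgroup theorem for outer commutator words, J. Group Theory 15 (2012), 397--405.
\bibitem{ags} C. Acciarri, R. M. Guralnick and P. Shumyatsky, Coprime automorphisms of finite groups, Trans. Amer. Math. Soc. 375 (2022).
\bibitem{alp} J. L. Alperin, Projective modules for $SL(2,2^n)$, J. Pure Appl. Algebra 15 (1979).
\bibitem{ber} \'A. Bereczky, Maximal overgroups of Singer elements in classical groups, J. Algebra 234 (2000).
\bibitem{carter} R. W. Carter, Finite Groups of Lie Type, Wiley, 1985.
\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, Atlas of Finite Groups, Oxford University Press, 1985.
\bibitem{as} J. da Silva Alves and P. Shumyatsky, On nilpotency of higher commutator subgroups of a finite soluble group, Arch. Math. 116 (2021).
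\bibitem{dm} D. I. Deriziotis and G. O. Michler, Character table and blocks of finite simple triality groups ${}^3D_4(q)$, Trans. Amer. Math. Soc. 303 (1987).
\bibitem{dms} E. Detomi, M. Morigi and P. Shumyatsky, On the rank of a verbal subgroup of a finite group, J. Aust. Math. Soc. 113 (2022); arXiv:2103.04102.
\bibitem{feit} W. Feit, The Representation Theory of Finite Groups, North-Holland, 1982.
\bibitem{ff} R. J. Flores and R. M. Foote, Strongly closed subgroups of finite groups, Adv. Math. 222 (2009); arXiv:0809.3372.
\bibitem{foote} R. Foote, A characterization of finite groups containing a strongly closed $2$-subgroup, Comm. Algebra 25 (1997).
\bibitem{fj} M. D. Fried and M. Jarden, Field Arithmetic, 3rd ed., Springer, 2008.
\bibitem{gs} S. Garion and A. Shalev, Commutator maps, measure preservation, and $T$-systems, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{gore} D. Gorenstein, Finite Groups, Chelsea, 1980.
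\bibitem{gls} D. Gorenstein, R. Lyons and R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.
\bibitem{gur} R. M. Guralnick, On the number of generators of a finite group, Arch. Math. 53 (1989).
\bibitem{gt} R. M. Guralnick and P. H. Tiep, Lifting in Frattini covers and a characterization of finite solvable groups, J. Reine Angew. Math. 708 (2015).
\bibitem{ls} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974).
\bibitem{lost} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, The Ore conjecture, J. Eur. Math. Soc. 12 (2010).
\bibitem{lss} M. W. Liebeck, J. Saxl and G. M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type, Proc. London Math. Soc. 65 (1992).
\bibitem{luc} A. Lucchini, A bound on the number of generators of a finite group, Arch. Math. 53 (1989).
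\bibitem{ns} N. Nikolov and D. Segal, On finitely generated profinite groups, I, Ann. of Math. 165 (2007).
\bibitem{serre} J.-P. Serre, Galois Cohomology, Springer, 1997.
\bibitem{suz} M. Suzuki, On a class of doubly transitive groups, Ann. of Math. 75 (1962).
\bibitem{weigel} T. S. Weigel, Generation of exceptional groups of Lie-type, Geom. Dedicata 41 (1992).
\bibitem{wilson} R. A. Wilson, The Finite Simple Groups, Springer, 2009.
\end{thebibliography}

\end{document}
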